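\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\conv}{conv}

\title{On the shape of the zero-free region of the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega_d$ be the largest open subset of the complex plane on which no
independence polynomial of a graph of maximum degree at most $d+1$ vanishes.
This set lies inside an explicit cardioid. Bencs, Csikv\'ari, Srivastava and
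Vondr\'ak constructed several subsets of $\Omega_d$, and left open whether
$\Omega_d$ follows the power law of the cardioid near the negative real axis.

For every $d\ge2$, we show that $\Omega_d$ touches the boundary of the cardioid
only at its two real points, and we find the asymptotically exact shape of
$\Omega_d$ at both. At the Shearer point there is a cusp with the same exponent
$3/2$ as that of the cardioid, but with a strictly larger constant. At the
uniqueness threshold there is a corner of angle $2\pi/3$.

We also prove that $\Omega_d$ is star-shaped when $d\ge1200$. For these degrees,
this settles the conjecture of de Boer, Buys, Guerini, Peters and Regts that
$\Omega_d$ is connected, and it gives a deterministic polynomial time
approximation algorithm on the whole of $\Omega_d$.
\end{abstract}

\section{Introduction}

The independence polynomial of a graph $G$, or partition function of the
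hard-core model, is
\[
 Z_G(\lambda)=\sum_{I\text{ independent in }G}\lambda^{|I|}.
\]
Fix an integer $d\ge2$ and let $\cG_{d+1}$ be the class of finite graphs of
maximum degree at most $d+1$. We study the maximal open zero-free set
\[
 \Omega_d=\CC\setminus\overline{\{\lambda: Z_G(\lambda)=0
 \text{ for some }G\in\cG_{d+1}\}}.
\]
Two thresholds govern this set:
\[
 \lambda^*=\lambda^*(d)=\frac{d^d}{(d+1)^{d+1}},\qquad
 \lambda_c=\lambda_c(d)=\frac{d^d}{(d-1)^{d+1}}.
\]
By work of Shearer~\cite{Sh} and of Scott and Sokal~\cite{SS} on the Lov\'asz
local lemma, $\Omega_d$ contains the disk $|\lambda|<\lambda^*$. Peters and
Regts~\cite{PR} proved that it contains $[0,\lambda_c)$. They also introduced the
cardioid
\[
 U_d=\{\kappa(\alpha):|\alpha|<1\},\qquad
 \kappa(\alpha)=\frac{-\alpha d^d}{(d+\alpha)^{d+1}},
\]
whose boundary crosses the real axis at $-\lambda^*$ and $\lambda_c$.

\paragraph{Zero-free regions and algorithms}
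Barvinok's method~\cite{Ba}, in the form due to Patel and Regts~\cite{PaR}, gives
a fully polynomial time approximation scheme (FPTAS) for $Z_G(\lambda)$ on
$\cG_{d+1}$ whenever the segment $[0,\lambda]$ lies in $\Omega_d$. For non-real
$\lambda$ outside $\overline{U_d}$, approximation is \#P-hard~\cite{BGGS}. De
Boer, Buys, Guerini, Peters and Regts~\cite{dB} showed that
$\Omega_d\subseteq U_d$, and that every point outside $\Omega_d$ is a limit of
\#P-hard parameters. These results say nothing about components of $\Omega_d$
that miss the origin, and it is conjectured in~\cite{dB} that $\Omega_d$ is
connected for every $d\ge2$.

\paragraph{Known results}
Extending~\cite{BC}, Bencs, Csikv\'ari, Srivastava and Vondr\'ak~\cite{BCSV}
used convex trapping regions to find explicit subsets of $\Omega_d$. These leave
a gap at both thresholds. For $\lambda=-\lambda^*e^{s-\iota\theta}$ with $s>0$
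small, their Theorem~6.1 needs $|\theta|$ to be of order at least $s^{1/2}$,
whereas $\partial U_d$ has the form
\begin{equation}\label{eq:cardcusp}
 |\theta|=(c_d+o(1))s^{3/2},\qquad c_d=\frac{d-1}{3}\sqrt{\frac{2}{d(d+1)}}.
\end{equation}
Whether $\Omega_d$ obeys this power law is left open in
\cite[Section~6]{BCSV}. Near the positive axis, their Theorem~8.1 reaches the
radius $2/d$, while $\lambda_c>e/d$.

In the other direction, $\Omega_d\ne U_d$ is known for $2\le d\le8$ by
computations of Buys~\cite{Bu}, and for all sufficiently large $d$ by work of
Bencs, Buys and Peters~\cite{BBP}. The latter authors expect it for all $d$.

\subsection{Contributions}
We close both gaps, with matching bounds from the other side, and we describe
$\Omega_d$ globally when $d$ is large.
\begin{enumerate}
\item For every $d\ge2$, the transition at $-\lambda^*$ occurs at
$|\theta|=(C_d+o(1))s^{3/2}$ (Theorem~\ref{thm:cusp}). We identify $C_d$ in terms
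of a Fatou coordinate and prove that $C_d>c_d$. Thus the exponent of the cardioid
is correct, but its constant is not.
\item For every $d\ge2$, the set $\Omega_d$ has a corner of angle exactly
$2\pi/3$ at $\lambda_c$ (Theorem~\ref{thm:corner}). An explicit zero-free region
attains this angle (Theorem~\ref{thm:explicit}).
\item For every $d\ge2$, these are the only two points of
$\overline{\Omega_d}\cap\partial U_d$ (Theorem~\ref{thm:nonreal}). In particular
$\Omega_d\neq U_d$ for all $d$.
\item For $d\ge1200$, the set $\Omega_d$ is star-shaped about $0$
(Theorem~\ref{thm:star}), so the conjecture of~\cite{dB} holds. We do not settle
the conjecture for $d<1200$; see Remark~\ref{rem:small}.
\end{enumerate}

\paragraph{Algorithmic implications}
Our new zero-free regions are closed under shrinking $|\lambda|$, so
\cite{Ba,PaR} give an FPTAS at their complex rational points. For $d\ge1200$ the
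same holds on all of $\Omega_d$, and by~\cite{dB} every larger open set contains
a \#P-hard parameter.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the results that we use.
Section~\ref{sec:star} proves star-shapedness by an elementary argument, and the
later sections do not depend on it. Section~\ref{sec:dense} gives a criterion for
the presence of zeros. It is applied in Sections~\ref{sec:nonreal},
\ref{sec:corner} and~\ref{sec:cusp}, which can be read in any order.

\subsection{Related work}
Apart from~\cite{BCSV}, the closest work is~\cite{BBP}. There it is shown that
$d\cdot\Omega_d$ converges as $d\to\infty$. The limit is star-shaped, meets the
boundary of the limiting cardioid only at real points, and has an explicit
non-smooth boundary near its positive real endpoint. Items 2--4 above are
counterparts of these statements for a fixed degree. They do not follow from the
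limit theorem, since Hausdorff convergence detects neither small components nor
local angles. Other recent work concerns restricted graph classes~\cite{JP}, or
neighborhoods of positive activities under assumptions on spatial
mixing~\cite{PRR} or on the connective constant~\cite{CSS}.

\section{Preliminaries}\label{sec:prelim}

We write $\iota$ for the imaginary unit, $\HH$ for the open upper half-plane, and
$B(r)$ for the closed disk of radius $r$ about $0$. Logarithms and roots are
principal unless we say otherwise.

\paragraph{The recurrence}
Put
\[
 F_\lambda(z_1,\dots,z_d)=\frac{\lambda}{\prod_{i=1}^d(1+z_i)},\qquad
 f_\lambda(z)=\frac{\lambda}{(1+z)^d}.
\]
Let $S_\lambda=S_\lambda(d)$ be the smallest set that contains $0$ and is closed
under $F_\lambda$, applied to arguments other than $-1$. A \emph{trapping region}
for $\lambda$ is a convex set $K$ with $0\in K$, $-1\notin K$ and
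$f_\lambda(K)\subseteq K$. It is then also a trapping region for $t\lambda$,
$0\le t\le1$.

\begin{theorem}\label{thm:known}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] {\rm(See \cite[Theorem~3.2]{BCSV}.)} Some $G\in\cG_{d+1}$ has
$Z_G(\lambda)=0$ if and only if $-1\in S_\lambda$.
\item[(b)] {\rm\cite[Theorem~4.1]{BCSV}} If $\lambda$ has a trapping region, then
$Z_G(\lambda)\ne0$ for all $G\in\cG_{d+1}$.
\item[(c)] {\rm\cite{dB}} If $\lambda\in\Omega_d$, then $\lambda\in U_d$ and
$S_\lambda$ is not dense in $\CC$.
\end{enumerate}
\end{theorem}

\paragraph{The cardioid}
The function $\alpha\kappa'(\alpha)/\kappa(\alpha)=d(1-\alpha)/(d+\alpha)$ has
positive real part on $B(1)\setminus\{1\}$, so $\kappa$ is injective on $B(1)$.
On this disk $|\kappa|\le\lambda_c$, and $\kappa(1)=-\lambda^*$,
$\kappa(-1)=\lambda_c$. For $\lambda=\kappa(\alpha)$, the map $f_\lambda$ fixes
$z_\alpha=-\alpha/(d+\alpha)$ with multiplier $\alpha$. Its two critical points
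lie on the single orbit $-1\mapsto\infty\mapsto0\mapsto\cdots$. When
$0<|\alpha|<1$, this orbit must converge to $z_\alpha$. So $f_\lambda$ is
hyperbolic and all its other cycles are repelling. See~\cite{Mi} for these and
other standard facts about rational maps.

\paragraph{Limits and means}
For sets $A_k\subseteq\CC$, let $\liminf A_k$ be the closed set of all limits of
sequences $a_k\in A_k$. If it equals $\CC$, then the distance to $A_k$ tends to
$0$ uniformly on compact sets. We will often use the fact that an open or closed
set containing the mean of any $d$ of its points is convex.

\section{A pruning identity and star-shapedness}\label{sec:star}

\begin{theorem}\label{thm:star}
Let $d\ge1200$. If $\lambda\in\Omega_d$, then $t\lambda\in\Omega_d$ for all
$t\in[0,1]$. In particular, $\Omega_d$ is connected.
\end{theorem}

In this section a \emph{tree} is finite and rooted, with at most $d$ children per
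vertex. The empty tree has ratio $R_\emptyset=0$. Otherwise
$R_T(\lambda)=\lambda/\prod_c(1+R_{T_c}(\lambda))$, where $c$ runs over the
children of the root and $T_v$ denotes the subtree rooted at $v$. If
$-1\notin S_\lambda$, then $S_\lambda$ is the set of all values $R_T(\lambda)$.
We write $T\setminus v$ for the result of deleting $T_v$ from $T$.

The key fact is that the radial derivative of a ratio is a \emph{real}
combination of the changes caused by pruning, with coefficients of known sign.

\begin{lemma}[Pruning identity]\label{lem:prune}
Let $T$ be a nonempty tree and $\lambda\ne0$. Suppose that no tree with at most
$|T|$ vertices has ratio $-1$ at $\lambda$. Put $z_v=R_{T_v}(\lambda)$ and
$p_v=z_v/(1+z_v)$. Then there are real numbers $w_v>0$ such that
\begin{equation}\label{eq:prune}
 \lambda R_T'(\lambda)=\sum_{v\in T}w_v
 \Bigl(1-\sum_{c\text{ child of }v}|p_c|^2\Bigr)
 \bigl(R_T(\lambda)-R_{T\setminus v}(\lambda)\bigr).
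\end{equation}
\end{lemma}

\begin{proof}
By induction, all nonempty trees with at most $|T|$ vertices have finite nonzero
ratios at $\lambda$. Let $M_v(x)$ be the value computed at the root when $z_v$ is
replaced by $x$. For the root this is the identity, and for a child $c$ of $v$,
\begin{equation}\label{eq:mob}
 M_c(x)=M_v\Bigl(\frac{z_v(1+z_c)}{1+x}\Bigr).
\end{equation}
So each $M_v$ is a M\"obius transformation, and the numbers
\[
 \eta_v=z_vM_v'(z_v),\qquad
 \Delta_v=M_v(z_v)-M_v(0)=R_T(\lambda)-R_{T\setminus v}(\lambda)
\]
are finite and nonzero. The chain rule gives
$\lambda R_T'(\lambda)=\sum_v\eta_v$. From \eqref{eq:mob} we get
$\eta_c=-p_c\eta_v$ and $M_c(\infty)=M_v(0)$.

If a M\"obius transformation $M$ is finite at $z$, then
\[
 \frac1{M(z)-M(x)}-\frac1{M'(z)(z-x)}
\]
has no pole on the sphere, so it does not depend on $x$. Take $M=M_c$, $z=z_c$,
and compare $x=0$ with $x=\infty$. This gives $1/\eta_c=1/\Delta_c-1/\Delta_v$.
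Conjugate this equation and multiply it by $|\eta_c|^2$. With
$w_v=|\eta_v/\Delta_v|^2$, the result is
\[
 \eta_c=w_c\Delta_c-|p_c|^2w_v\Delta_v.
\]
At the root, $\eta_v=\Delta_v=w_v\Delta_v$. Summing over all vertices proves
\eqref{eq:prune}.
\end{proof}

Let $D=\{z:d|z|^2<|1+z|^2\}$. This is an open disk that contains $0$ but not
$-1$.

\begin{lemma}\label{lem:mono}
Let $d\ge2$. If $S_\lambda\subseteq D$, then
$S_{t\lambda}\subseteq\conv S_\lambda$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume $\lambda\neq0$ and $t>0$. Fix $n$ and consider the finitely many
trees with at most $n$ vertices. Let $K\subseteq D$ be the convex hull of their
ratios at $\lambda$. Let $(t_0,1]\subseteq(0,1]$ be the maximal interval on which
all their ratios $R_T(t\lambda)$ lie in $D$. For $\xi\in\CC$ put
\[
 H(t)=\max_{|T|\le n}\Re\bigl(\xi R_T(t\lambda)\bigr),\qquad t_0<t\le1.
\]
The function $H$ is locally Lipschitz. Wherever it is differentiable,
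$tH'(t)=\Re(\xi\,t\lambda R_T'(t\lambda))$ for a maximizing tree $T$. Apply
\eqref{eq:prune} at $t\lambda$. Its coefficients are positive because all ratios
lie in $D$, and $\Re(\xi(R_T-R_{T\setminus v}))\ge0$ by maximality. Hence
$H'\ge0$, and $H(t)\le H(1)$.

As $\xi$ was arbitrary, all the ratios lie in $K$ for $t\in(t_0,1]$. They are
rational functions and $K$ is a compact subset of $D$, so $t_0=0$. Since this
holds for all $n$, the lemma follows.
\end{proof}

To verify the hypothesis of Lemma~\ref{lem:mono}, we simulate a model of smaller
degree. This is the implementation argument used in~\cite{dB,BBP}.

\begin{lemma}\label{lem:apriori}
Let $d\ge1200$ and $\lambda\in\Omega_d$. Then $|z|<34.1/d$ and $|1+z|>0.99$ for
all $z\in S_\lambda$. Consequently $S_\lambda\subseteq D$.
\end{lemma}

\begin{proof}
If $|\lambda|\le\lambda^*$, induction gives $|z|\le1/(d+1)$ on $S_\lambda$. So
assume $|\lambda|>\lambda^*>1/(e(d+1))$, and let $k=\lfloor d/5\rfloor$. For a
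tree $T$, consider the nonconstant rational function
$\mu(x)=x(1+R_T(x))^{-(d-k)}$. Fixing $d-k$ arguments of $F_x$ at $R_T(x)$ shows
that $S_{\mu(x)}(k)\subseteq S_x(d)$ for $x\in\Omega_d$. By
Theorem~\ref{thm:known}(a), the open set $\mu(\Omega_d)$ lies in $\Omega_k$. By
part (c), $|\mu(\lambda)|\le\lambda_c(k)$.

Put $Q=\lambda_c(k)/|\lambda|$. The empty tree shows that $Q\ge1$. We have proved
that $|1+z|\ge Q^{-1/(d-k)}$ on $S_\lambda$, and the recurrence then gives
\[
 |z|\le|\lambda|Q^{d/(d-k)}=\lambda_c(k)Q^{k/(d-k)}\le\lambda_c(k)Q^{1/4}.
\]
Now
\[
 \lambda_c(k)<\frac{ek}{(k-1)^2}<\frac e{k-2}\le\frac{5e}{d-14}<\frac{13.76}d,
 \qquad Q<13.76\,e\,\frac{d+1}d<37.5.
\]
Therefore $|z|<34.1/d$ and $|1+z|\ge37.5^{-1/960}>0.99$. Finally,
$(34.1/0.99)^2<1200\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $0<t\le1$. By Lemmas~\ref{lem:mono} and~\ref{lem:apriori},
$-1\notin S_{t\lambda}$ for every $\lambda\in\Omega_d$. So the open set
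$t\Omega_d$ is zero-free, and hence lies in $\Omega_d$. Also $0\in\Omega_d$.
\end{proof}

\begin{remark}\label{rem:small}
The bound $d\ge1200$ enters only through Lemma~\ref{lem:apriori}, and we have not
optimized it. The smallest degrees need a further idea: for $d\le4$, a real
$\lambda$ just below $\lambda_c$ lies in $\Omega_d$ but not in $D$.
\end{remark}

\section{A criterion for the presence of zeros}\label{sec:dense}

Near a fixed point, the recurrence is almost an averaging operation. We use this
to pass from approximate density of $S_\lambda$ to actual density.

\begin{definition}
Let $0<|\alpha|\le1$. A closed set $X\subseteq\CC$ is \emph{$\alpha$-invariant}
if it contains $0$ and $z_\alpha$ and is closed under $F_{\kappa(\alpha)}$,
applied to arguments other than $-1$. Its \emph{lift} is
$A=\{\ell\in\CC:(1+z_\alpha)e^\ell-1\in X\}$.
\end{definition}

For example, $\overline{S_\lambda}$ is $\alpha$-invariant when
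$0\ne\lambda=\kappa(\alpha)\in\Omega_d$. If $X$ is $\alpha$-invariant, then
$f_{\kappa(\alpha)}$ maps $X\cup\{\infty\}$ into itself. By Montel's theorem,
\begin{equation}\label{eq:montel}
 \text{if the interior of $X$ meets the Julia set of $f_{\kappa(\alpha)}$,
 then $X=\CC$.}
\end{equation}
The lift $A$ contains $0$. For small $x_1,\dots,x_d\in A$, the recurrence reads
\begin{equation}\label{eq:mean}
 g_\alpha\Bigl(\frac{x_1+\dots+x_d}d\Bigr)\in A,\qquad
 g_\alpha(\ell)=\log\Bigl(1+\frac\alpha d(1-e^{-d\ell})\Bigr)
 =\alpha\ell+O(\ell^2).
\end{equation}
Put $q=\alpha/d$. Iterating
$z\mapsto F_{\kappa(\alpha)}(z,z_\alpha,\dots,z_\alpha)$ from $z=0$ shows that
$A$ contains the points
\begin{equation}\label{eq:ellj}
 \ell_j=\log\frac{1-q^{j+1}}{1-q^j}=(1-q)q^j+O(|q|^{2j}),\qquad j\ge1.
\end{equation}
Here $\ell_1$ corresponds to $z=0$, and the error term is uniform in $\alpha$.

The next proof covers a disk by contracted copies of itself, as in the density
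arguments of~\cite{BGGS,dB}.

\begin{lemma}\label{lem:fill}
There is $\delta_0=\delta_0(d)>0$ with the following property. Let $A$ be the
lift of an $\alpha$-invariant set, where $1/2\le|\alpha|\le1$, and let
$0<\delta\le\delta_0$. If every point of $B(3d\delta)$ is within distance
$\delta$ of $A$, then $B(\delta)\subseteq A$.
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that $|g_\alpha'|\le3/2$ on $B(4\delta)$ and
$g_\alpha(B(3\delta))\supseteq B(\delta)$ for all such $\alpha$ and $\delta$. Let
$\varepsilon\le\delta$ be the largest distance from a point of $B(\delta)$ to
$A$. Write a given point of $B(\delta)$ as $g_\alpha(m)$ with $m\in B(3\delta)$.
Choose $x_1\in A$ with $dm-x_1\in B(\delta)$, and then $x_2\in A$ with
$|dm-x_1-x_2|\le\varepsilon$. Setting the other arguments to $0$, we get
$g_\alpha((x_1+x_2)/d)\in A$. This point is within
$3\varepsilon/(2d)\le3\varepsilon/4$ of $g_\alpha(m)$. Hence $\varepsilon=0$.
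\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $\lambda_k=\kappa(\alpha_k)\in\Omega_d$, where $|\alpha_k|<1$,
$\alpha_k\to\alpha$ and $|\alpha|=1$. Then $X=\liminf S_{\lambda_k}$ is
$\alpha$-invariant, and $X\ne\CC$.
\end{lemma}

\begin{proof}
Invariance follows by continuity. Suppose that $X=\CC$. By Lemma~\ref{lem:fill}
with $\delta=\delta_0$, some fixed open disk $N$ about $z_\alpha$ lies in
$\overline{S_{\lambda_k}}$ for all large $k$. Let $y\neq0,\infty$ be a repelling
periodic point of $f_{\kappa(\alpha)}$. Choose $x\ne-1$ with
$F_{\kappa(\alpha)}(z_\alpha,x,0,\dots,0)=y$, and $x_k\in S_{\lambda_k}$ with
$x_k\to x$. For large $k$, the subset $F_{\lambda_k}(N,x_k,0,\dots,0)$ of
$\overline{S_{\lambda_k}}$ contains a fixed neighborhood of $y$. That
neighborhood contains a repelling periodic point of $f_{\lambda_k}$. By
\eqref{eq:montel}, $S_{\lambda_k}$ is dense, contrary to
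Theorem~\ref{thm:known}(c).
\end{proof}

\section{Zeros near the non-real points of the cardioid}\label{sec:nonreal}

\begin{theorem}\label{thm:nonreal}
For every $d\ge2$, each non-real point of $\partial U_d$ has a neighborhood
disjoint from $\Omega_d$.
\end{theorem}

\begin{proof}
Otherwise, Lemma~\ref{lem:limit} gives an $\alpha$-invariant set $X\ne\CC$ with
$|\alpha|=1$ and $\alpha\ne\pm1$. Let $A$ be its lift, and write
$F=F_{\kappa(\alpha)}$, $f=f_{\kappa(\alpha)}$.

\emph{Step 1: $z_\alpha$ is an interior point of $X$.}
Let $Y=\liminf_j q^{-j}A$. By \eqref{eq:ellj}, $Y$ contains $(1-q)q^i$ for all
$i\in\ZZ$, so it is unbounded. By \eqref{eq:mean}, it contains $\alpha$ times the
mean of any $d$ of its points. In particular $\alpha Y\subseteq Y$. Since
$\alpha^{-1}$ is a limit of positive powers of $\alpha$, we get $\alpha Y=Y$, and
so $Y$ is convex. An unbounded convex set invariant under a rotation of order at
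least $3$ is all of $\CC$. Now apply Lemma~\ref{lem:fill} with $\delta=d^{-j}$
for large $j$.

\emph{Step 2: a convex domain.}
Let $V$ be the component of the interior of $X$ that contains $z_\alpha$. The set
$F(V,\dots,V)$ is open, connected and contains $z_\alpha$, so it will lie in $V$
once we know $-1\notin V$. By \eqref{eq:montel}, $V$ lies in the Fatou set, and
hence in a Siegel disk centered at $z_\alpha$. This disk omits the critical
points $-1,\infty$. It also omits $0$, whose only preimage is $\infty$. Thus
$F(V,\dots,V)\subseteq V$. Being connected, open and forward invariant under an
irrational rotation, $V$ is an invariant subdisk of the Siegel disk. So $V$ is
simply connected and $f:V\to V$ is bijective.

Let $L$ be the image of $V$ under the branch of $\log\frac{1+z}{1+z_\alpha}$ that
vanishes at $z_\alpha$. Each of the maps
\begin{equation}\label{eq:two}
 \ell\mapsto(1+z_\alpha)e^\ell-1,\qquad \ell\mapsto z_\alpha e^{-d\ell}
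\end{equation}
sends $L$ bijectively onto $V$, since the second is the first followed by $f$.
The components of $\{s:z_\alpha e^{-s}\in V\}$ are therefore the sets
$dL+2\pi\iota n$, $n\in\ZZ$. So $F(V,\dots,V)\subseteq V$ implies that the
$d$-fold sum $L+\dots+L$ lies in $dL$. Hence $L$ is convex.

\emph{Step 3: $0\in\overline V$.}
Put $V_0=\{0\}$ and $V_{n+1}=F(V_n\setminus\{-1\},V,\dots,V)$. For $n\ge1$ this
is an open connected subset of $X$, so it lies in $V$ as soon as it meets
$\overline V$. By \eqref{eq:ellj}, this happens for large $n$.

Suppose that $V_{n+1}\subseteq V$ and $z\in V_n\setminus\{-1\}$. By
connectedness, some logarithm $s$ of $(1+z)/(1+z_\alpha)$ satisfies
$s+(d-1)L\subseteq dL$. Iterating $\ell\mapsto(s+(d-1)\ell)/d$ gives
$s\in\overline L$, so $z\in\overline V$. Downward induction on $n$ now yields
$0\in\overline V$.

\emph{Step 4: the contradiction.}
By Step 3 and the second map in \eqref{eq:two}, $\Re\ell$ is unbounded above on
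$L$. The first map then shows that $V$ is unbounded, and the second that
$\Re\ell$ is also unbounded below. The length of the vertical section of $L$ is
thus a concave function on $\RR$ with values in $(0,2\pi/d]$. It must be a
constant $w$. By \eqref{eq:two}, $V$ meets every circle about $-1$ in an arc of
angle $w$, and every circle about $0$ in an arc of angle $dw$. Comparing areas
gives $dwR^2\le w(R+1)^2$ for all $R>0$, which is false.
\end{proof}

\section{The zero-free region close to the uniqueness threshold}\label{sec:corner}

We begin with an explicit region. It is a finite-degree counterpart of the one
found for the limiting problem in \cite[Section~5]{BBP}.

\begin{theorem}\label{thm:explicit}
Let $d\ge2$, $\tau=\theta/(d+1)$ and $|\tau|<\gamma\le\pi/(2d)$. Then
$re^{\iota\theta}\in\Omega_d$ whenever
\begin{equation}\label{eq:explicit}
 0<r<\min_{\pm}
 \frac{\sin(\gamma\mp\tau)\,\sin^d(d\gamma\pm\tau)}{\sin^{d+1}((d-1)\gamma)}.
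\end{equation}
\end{theorem}

\begin{proof}
The condition is open, so it suffices to find a trapping region for
$\lambda=re^{\iota\theta}$. Let $K$ be the intersection of the closed convex
sectors
\[
 |\arg z-\tau|\le d\gamma\qquad\text{and}\qquad|\arg(1+z)-\tau|\le\gamma.
\]
It contains $0$ but not $-1$. For $z\in K$, write $1+z=me^{\iota(\tau+x)}$ with
$m>0$ and $|x|\le\gamma$. Membership in the first sector gives, for both signs,
\begin{equation}\label{eq:m}
 m\sin(d\gamma\mp x)\ge\sin(d\gamma\pm\tau).
\end{equation}
The point $f_\lambda(z)=rm^{-d}e^{\iota(\tau-dx)}$ lies in the first sector. It
lies in the second if, for both signs,
\begin{equation}\label{eq:need}
 rm^{-d}\sin(\pm dx-\gamma)\le\sin(\gamma\mp\tau).
\end{equation}
Since $(d+1)\gamma<\pi$, this is clear when $\pm dx-\gamma\le0$. Otherwise,
concavity of $\log\sin$ on $(0,\pi)$ gives
\[
 \sin^d(d\gamma\mp x)\sin(\pm dx-\gamma)\le\sin^{d+1}((d-1)\gamma).
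\]
Together with \eqref{eq:m} and \eqref{eq:explicit}, this proves \eqref{eq:need}.
\end{proof}

This region is optimal to first order at $\lambda_c$.

\begin{theorem}\label{thm:corner}
Let $d\ge2$ and $C>0$. The following hold for
$\lambda=\lambda_ce^{-s+\iota\theta}$, provided that $s>0$ and $|\theta|$ are
small enough in terms of $d$ and $C$.
\begin{enumerate}
\item[(i)] If $C<\sqrt3$ and $|\theta|\le Cs$, then $\lambda\in\Omega_d$.
\item[(ii)] If $C>\sqrt3$ and $|\theta|\ge Cs$, then $\lambda\notin\Omega_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For $\theta=0$, let $\gamma\to0$ in Theorem~\ref{thm:explicit}. Otherwise
take $\gamma^2=\sqrt3|\tau|/d$. For either sign, the logarithm of the bound in
\eqref{eq:explicit} is
\[
 \log\lambda_c-\frac{d(d+1)}6\gamma^2-\frac{d+1}{2d}\frac{\tau^2}{\gamma^2}
 +O(|\theta|^{3/2})
 =\log\lambda_c-\frac{|\theta|}{\sqrt3}+O(|\theta|^{3/2}).
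\]

(ii) Suppose that $\lambda_k=\kappa(\alpha_k)\in\Omega_d$ are counterexamples
tending to $\lambda_c$. Write $\alpha_k=-\exp(\delta_k^2\mu_k/2)$ with
$0<\delta_k\to0$ and $|\mu_k|=1$. We may assume that $\mu_k\to\mu$. Since
$\alpha\kappa'(\alpha)/\kappa(\alpha)$ is positive at $\alpha=-1$,
\begin{equation}\label{eq:mu}
 |\Im\mu|\ge C|\Re\mu|.
\end{equation}
In particular $\Im\mu\ne0$. Let $A_k$ be the lift of $\overline{S_{\lambda_k}}$,
and put $Y=\liminf\delta_k^{-1}A_k$. By \eqref{eq:mean}, $Y$ contains the
negative of the mean of any $d$ of its points. So $Y=-Y$, and $Y$ is convex.

Choose even integers $j_k$ with $d^{-j_k}/\delta_k\in[1,d^2]$. By passing to a
subsequence beforehand, we may assume that this ratio has a limit $t$. As
$j_k=O(\log(1/\delta_k))$, we have $\alpha_k^{j_k}\to1$. By \eqref{eq:ellj}, $Y$
contains $t(1+1/d)(-d)^i$ for every $i\in\ZZ$. Hence $Y\supseteq\RR$, and
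therefore
\[
 Y=\{x:|\Im x|\le y\}\quad\text{for some }y\in[0,\infty].
\]

We have
$g_{-1}(\ell)=-\ell+\frac{d-1}2\ell^2-\frac{(d-1)(d-2)}6\ell^3+O(\ell^4)$. Its
second iterate is $\ell-b\ell^3+O(\ell^4)$ with $b=(d^2-1)/6>0$. Thus, locally
uniformly in $x$,
\begin{equation}\label{eq:euler}
 \delta_k^{-1}g_{\alpha_k}(g_{\alpha_k}(\delta_kx))
 =x+\delta_k^2(\mu x-bx^3)+o(\delta_k^2).
\end{equation}
By convergence of Euler's method, $Y$ is forward invariant under the local flow
of $\dot x=\mu x-bx^3$. If $y<\infty$, this vector field cannot point upward at
any point $\xi+\iota y$. That is,
\[
 y\Re\mu+\xi\Im\mu-3by\xi^2+by^3\le0\qquad\text{for all }\xi\in\RR.
\]
For $y=0$ this forces $\Im\mu=0$. For $y>0$ the discriminant gives
\[
 (\Im\mu)^2\le-12by^2(\Re\mu+by^2)\le3(\Re\mu)^2.
\]
Both conclusions contradict \eqref{eq:mu}, so $Y=\CC$.

Fix $R>b^{-1/2}$. By Lemma~\ref{lem:fill}, $A_k\supseteq B(R\delta_k)$ for large
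$k$. By Hurwitz's theorem, the map \eqref{eq:euler} has a fixed point tending to
$\sqrt{\mu/b}\ne0$. So the interior of $\overline{S_{\lambda_k}}$ contains a
periodic point of $f_{\lambda_k}$ other than $z_{\alpha_k}$. This point is
repelling, and \eqref{eq:montel} contradicts Theorem~\ref{thm:known}(c).
\end{proof}

\section{The zero-free region in the vicinity of the Shearer point}\label{sec:cusp}

\begin{theorem}\label{thm:cusp}
Let $d\ge2$. The constant $C_d$ defined in \eqref{eq:Cd} satisfies
$c_d<C_d<\infty$. For $C>0$, the following hold for
$\lambda=-\lambda^*e^{s-\iota\theta}$, provided that $s>0$ and $|\theta|$ are
small enough in terms of $d$ and $C$.
\begin{enumerate}
\item[(i)] If $C>C_d$ and $|\theta|\ge Cs^{3/2}$, then $\lambda\in\Omega_d$.
\item[(ii)] If $C<C_d$ and $|\theta|\le Cs^{3/2}$, then $\lambda\notin\Omega_d$.
\end{enumerate}
\end{theorem}

By conjugation we may assume $\theta\ge0$. Put $\omega=s+\iota\theta$. The change
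of variable $u=-(d+1)\bar z$ preserves $\HH$ and turns $F_\lambda$ into
\[
 P_\omega(u_1,\dots,u_d)=e^\omega\prod_{i=1}^d\frac d{d+1-u_i}.
\]
We abbreviate $P_\omega(u)=P_\omega(u,\dots,u)$ and $P=P_0$, and use superscripts
for iterates. The point $1$ is a parabolic fixed point of $P$:
\[
 P(1+x)=1+x+ax^2+(1-\rho)a^2x^3+O(x^4),\qquad
 a=\frac{d+1}{2d},\quad\rho=\frac{d-1}{3(d+1)}.
\]
If $-\lambda^*e^\omega=\kappa(e^\nu)$ with $\nu$ and $\omega$ small, then
$a\omega=-\frac14\nu^2(1+\rho\nu+O(\nu^2))$. Imaginary $\nu$ gives
\eqref{eq:cardcusp}, with $c_d=2\sqrt a\,\rho$. For $\lambda\in U_d$ we have
$\Re\nu<0$, and hence
\begin{equation}\label{eq:inside}
 \Bigl|\Im\frac\pi{\sqrt{a\omega}}\Bigr|
 =\pi\Bigl|\rho-2\Re\frac1\nu\Bigr|+o(1)\ge\pi\rho+o(1).
\end{equation}

\paragraph{Fatou coordinates}
We recall some standard facts; see \cite{Do} and \cite[Sections~1--2]{BSU}. Let
$\cB\supseteq[0,1)$ be the parabolic basin of $P$. There are a holomorphic
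function $\phi$ on $\cB$ and a meromorphic function $\psi$ on $\CC$, both
commuting with conjugation, such that
\[
 \phi(P(u))=\phi(u)+1,\qquad P(\psi(\zeta))=\psi(\zeta+1).
\]
Put $w=-1/(a(u-1))$ and fix any $\varepsilon>0$. For $|w|$ large, the
\emph{attracting sector} $|\arg w|<\pi-\varepsilon$ lies in $\cB$ and $\phi$ is
univalent on it. The \emph{repelling sector} $|\arg(-w)|<\pi-\varepsilon$ carries
a univalent branch of $\psi^{-1}$. On the respective sectors, as $w\to\infty$,
\begin{equation}\label{eq:fatou}
 \phi=w-\rho\log w+o(1),\qquad \psi^{-1}=w-\rho\log(-w)+o(1).
\end{equation}
By symmetry and univalence, both maps preserve the sign of the imaginary part
there. Define
\begin{equation}\label{eq:Cd}
 y_d=\inf\bigl\{y>0:\psi(\zeta)\in\HH\text{ whenever }\Im\zeta>y\bigr\},
 \qquad C_d=\frac{2\sqrt a}\pi\,y_d.
\end{equation}
In the coordinate $v=a\log u$, the map $P_\omega$ is a fixed germ $v+v^2+O(v^3)$
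plus the constant $a\omega$. So the following classical result applies.

\begin{theorem}[Lavaurs~\cite{La}; see also \cite{Do,BSU}]\label{thm:lavaurs}
Suppose that $\omega_k\to0$, $n_k\to+\infty$ and
$n_k-\pi/\sqrt{a\omega_k}\to\sigma\in\CC$. Then
$P_{\omega_k}^{n_k}(u)\to\psi(\phi(u)+\sigma)$ locally uniformly on $\cB$.
Moreover, for each compact $Q\subseteq\cB$ and each neighborhood $N$ of $1$,
there is $m$ such that $P_{\omega_k}^j(Q)\subseteq N$ for $m\le j\le n_k-m$ and
all large $k$.
\end{theorem}

If $s_k\downarrow0$ and $\theta_k/s_k^{3/2}\to C'<\infty$, then the hypothesis
holds along a subsequence for $n_k=\lfloor\pi/\sqrt{as_k}\rfloor$, with
\begin{equation}\label{eq:sigma}
 \Im\sigma=\frac{\pi C'}{2\sqrt a}.
\end{equation}

The first of our two lemmas gives $c_d<C_d<\infty$. It applies the Schwarz lemma
to the horn map $\phi\circ\psi$, in the spirit of~\cite{BE}.

\begin{lemma}\label{lem:yd}
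We have $\pi\rho<y_d<\infty$, and $\psi(\zeta)\in\cB\cap\HH$ for $\Im\zeta>y_d$.
\end{lemma}

\begin{proof}
Let $\Im\zeta$ be large. If $\Re\zeta\le1$, then $\psi(\zeta)\in\HH$ by the
properties of the repelling sector. If $0\le\Re\zeta\le1$, then $\psi(\zeta)$
lies in both sectors, and \eqref{eq:fatou} gives
\[
 E(\zeta):=\phi(\psi(\zeta))=\zeta-\iota\pi\rho+o(1).
\]
The forward orbit of such a point stays in the attracting sector with
$\Im\phi>0$, and hence in $\HH$. This proves $y_d<\infty$.

The image of $\{\Im\zeta>y_d\}$ under $\psi$ is a forward invariant domain in
$\HH$ that meets $\cB$. By Montel's theorem it lies in $\cB$. Its orbits enter
the attracting sector inside $\HH$, so $\Im E>0$ on $\{\Im\zeta>y_d\}$. Since
$E(\zeta+1)=E(\zeta)+1$, the rule
$e^{2\pi\iota(\zeta-\iota y_d)}\mapsto e^{2\pi\iota E(\zeta)}$ defines a self-map
of the unit disk. It fixes $0$ with derivative $e^{2\pi(\pi\rho-y_d)}$.

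By the Schwarz lemma, $y_d\ge\pi\rho$, and equality forces
$E(\zeta)=\zeta-\iota\pi\rho$. In that case
$\psi(\zeta)=\phi^{-1}(\zeta-\iota\pi\rho)$ when $\Re\zeta$ and $\Im\zeta$ are
large, and hence on a whole right half-plane. For real $\zeta$ the right side is
non-real, which contradicts the symmetry of $\psi$.
\end{proof}

The second lemma is a finite form of \cite[Theorem~4.6 and Remark~4.7]{BCSV}. We
repeat their argument in the form we need.

\begin{lemma}\label{lem:spiral}
Let $\lambda\in\HH$. Put $h(t)=t\lambda$ for $0\le t\le1$ and
$h(t+1)=f_\lambda(h(t))$, and let $\beta(t)=\arg(1+h(t))$. Suppose that
$h(t)\in\HH$ for $0<t\le t_1+1$, and that $\beta$ fails to be nondecreasing on
$[0,t_1]$. Then $\lambda$ has a trapping region.
\end{lemma}

\begin{proof}
Let $[0,t_0]$ be the maximal initial interval on which $\beta$ is nondecreasing,
so $1\le t_0<t_1$. On this interval, $\arg h(t+1)=\arg\lambda-d\beta(t)$ is
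nonincreasing, and $h'(t+1)=-d\lambda h'(t)(1+h(t))^{-d-1}$. By induction, the
tangent to $h$ turns only clockwise on $[0,t_0+1]$, with jumps of
$\pi-\arg\lambda$ at the integers. Hence
$K=\{ch(t):0\le c\le1,\ 1\le t\le t_0+1\}$ is convex, and $h([0,t_0+1])$ runs
along its boundary. Clearly $0\in K$ and $-1\notin K$.

Along $\partial K$, starting from $0$, the function $\arg(1+z)$ first rises and
then falls. So $h([0,t_0])$ is the side of $K$ facing $-1$. Thus each $z\in K$
satisfies $1+z=c(1+h(t))$ for some $c\ge1$ and $t\le t_0$. Then
$f_\lambda(z)=c^{-d}h(t+1)\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}(i)]
Fix $C'\in(C_d,C)$. It suffices to find a trapping region when
$\theta=C's^{3/2}$ and $s$ is small. Indeed, the same region then works for all
smaller $s$ with the same $\theta$. So the open set given by $s<(\theta/C')^{2/3}$
with $\theta>0$ small is zero-free.

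Suppose that there is no trapping region along a sequence $s_k\downarrow0$. Pass
to a subsequence as in \eqref{eq:sigma}, so that $\Im\sigma>y_d$. Let $h_k$ be
the curve of Lemma~\ref{lem:spiral}, written in the coordinate $u$. Then
$h_k(t)=tP_{\omega_k}(0)$ on $[0,1]$, and
\begin{equation}\label{eq:arg}
 \beta_k(t)=-\arg(d+1-h_k(t)),\qquad
 \arg h_k(t+1)\equiv\theta_k+d\beta_k(t)\pmod{2\pi}.
\end{equation}
By Theorem~\ref{thm:lavaurs}, there is $m$ such that, for large $k$ and
$t\le n_k-m$, the point $h_k(t)$ is so close to $[0,1]$ that $|\beta_k(t)|<1/d$.
Induction using \eqref{eq:arg} gives $h_k(t)\in\HH$ for $0<t\le n_k-m$.

For each fixed $j\in\ZZ$, the same theorem gives, uniformly in $t\in[0,1]$,
\[
 h_k(n_k+j+t)\longrightarrow\Gamma_j(t):=\psi\bigl(\phi(tP(0))+\sigma+j\bigr).
\]
Since $\phi(tP(0))$ is real, Lemma~\ref{lem:yd} shows that
$\Gamma_j(t)\in\cB\cap\HH$. So the angles $-\arg(d+1-\Gamma_j(0))$ are positive,
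and they tend to $0$ as $j\to+\infty$. Hence for some fixed $j>0$ and all large
$k$, we have $\beta_k(n_k+j)<\beta_k(n_k)$, while $h_k(t)\in\HH$ for
$0<t\le n_k+j+1$. Lemma~\ref{lem:spiral} now provides a trapping region, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}(ii)]
Suppose that $\lambda_k\in\Omega_d$ are counterexamples with $s_k\downarrow0$. By
\eqref{eq:sigma} and \eqref{eq:inside}, we may assume that
Theorem~\ref{thm:lavaurs} applies with $0<\Im\sigma<y_d$. Let $X$ be
$\liminf S_{\lambda_k}$, written in the coordinate $u$. By Lemma~\ref{lem:limit},
$X\ne\CC$, it contains $0$ and $1$, and it is closed under $P(u_1,\dots,u_d)$.
Let $Y$ be the closure of $\phi(X\cap\cB)+\ZZ$. Applying
Theorem~\ref{thm:lavaurs} to $n_k+j$ for $j\in\ZZ$ gives
\begin{equation}\label{eq:feedback}
 \psi(Y+\sigma)\subseteq X\cup\{\infty\}.
\end{equation}

\emph{The set $Y$ is convex.}
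Let $u_1,\dots,u_d\in X\cap\cB$ and let $m\to\infty$. By \eqref{eq:fatou}, the
point $P^m(u_i)$ has $w$-coordinate $m+\rho\log m+\phi(u_i)+o(1)$. These $d$
points are therefore within $O(m^{-2})$ of each other. So
\[
 \tilde u=d+1-\prod_i\bigl(d+1-P^m(u_i)\bigr)^{1/d}
\]
differs from their mean by $O(m^{-4})$, and its $w$-coordinate differs from the
mean of theirs by $O(1/m)$. Now $P(\tilde u)=P(P^m(u_1),\dots,P^m(u_d))$ lies in
$X\cap\cB$, and
\[
 \phi(P(\tilde u))-m-1\longrightarrow\frac1d\sum_i\phi(u_i).
\]
Integer shifts of the $\phi(u_i)$ are handled by replacing the $u_i$ with forward
iterates. So $Y$ contains the mean of any $d$ of its points. Being closed, convex
and $\ZZ$-invariant, $Y$ is a horizontal strip, possibly degenerate or unbounded.
It contains $\RR$, because $\phi(0)$ is real.

\emph{If $X$ meets $\pm\HH$, then $Y\supseteq\pm\HH$.}
The map $M(u)=P(u,1,\dots,1)=d/(d+1-u)$ sends $X\setminus\{d+1\}$ into $X$, and
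\[
 \frac{M^j(u)-1}{M^j(u)-d}=d^{-j}\,\frac{u-1}{u-d}.
\]
For $u\in\pm\HH$ this gives $M^j(u)=1+(c+o(1))d^{-j}$ with $c\in\pm\HH$. By
\eqref{eq:fatou}, $\Im\phi(M^j(u))\to\pm\infty$, which proves the claim.

Since $\Im\sigma>0$, we have $\psi(\sigma-j)\in\HH$ for large $j$. By
\eqref{eq:feedback}, $X$ meets $\HH$, and so $Y\supseteq\HH$. Since
$\Im\sigma<y_d$, the open subset $\psi(\HH+\sigma)$ of the sphere is not
contained in $\HH$. It must therefore meet $-\HH$. By \eqref{eq:feedback}, so
does $X$, and hence $Y=\CC$. A nonconstant meromorphic function on $\CC$ has
dense image, so \eqref{eq:feedback} gives $X=\CC$, a contradiction.
\end{proof}

\end{document}
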